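\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{qn}[thm]{Question}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ms}{\mathscr}

\begin{document}

\title{A short proof of tracial stability for pincushion graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Atkinson's theorem on the tracial stability of graph products of $C^*$-algebras over pincushion graphs, and of Spaas's extension to chordal graphs. One approximation, valid for any graph, replaces the spectra of all the commutative vertex algebras by finite sets. The vertex algebras then lift one after another with no estimates. No earlier stability result is used.
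\end{abstract}

\maketitle

\section*{Introduction}

A system of relations is stable when its approximate solutions lie near exact ones. For $C^*$-algebras and the Hilbert-Schmidt norm of a trace, Hadwin-Shulman formalized this as \emph{tracial stability} (see \S\ref{ts}). Relative to suitable classes of real rank zero algebras, they showed that separable commutative $C^*$-algebras are tracially stable, and that tensoring with one preserves tracial stability \cite[Theorems 2.5 and 2.7]{hadshu}. Atkinson extended this to graph products over \emph{pincushion} graphs \cite[Theorem 2.9]{atk}. Spaas recently simplified Atkinson's argument and carried it over to all chordal graphs \cite[Theorems 8 and 9]{spaas}; his is the simplest earlier proof we know. Some restriction on the graph is needed, since Ioana proved that $\mb{F}_2\times\mb{F}_2$, a graph product over the square, is not Hilbert-Schmidt stable \cite{ioana}.

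The proofs in \cite{atk,spaas} induct on the theorem itself and approximate inside the inductive step. One deletes a vertex, replaces the algebras at its neighbors by algebras of step functions, and lifts the resulting graph product. One then lifts the deleted vertex algebra in several corners, reassembles a homomorphism on the original algebra, estimates the error, and passes to a limit. Both proofs quote the commutative case and a lifting criterion from \cite{hadshu}.

In Section \ref{lift} we prove both theorems (Theorem \ref{main}) by taking the approximation out of the induction. Every homomorphism from the graph product into a tracial ultraproduct is a pointwise limit of homomorphisms that factor through graph products whose commutative vertex algebras are \emph{finite dimensional}. For such a product, each vertex algebra lifts exactly into the relative commutant of the neighbors already lifted, and no lifting is ever revised (Proposition \ref{finite}). This removes the reassembly and its error estimates, the ultraproducts of separate corners, and all but one of the passages to a limit. It also removes the dependence on the commutative case: we need only the stability of $\mb{C}^n$, which amounts to rounding eigenvalues. We prove that fact and the lifting criterion in Section \ref{pre}, so the two theorems of Hadwin-Shulman are recovered as the cases of a vertex and an edge.

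The individual tools are not new. Step functions and corners are used in \cite{hadshu,atk,spaas}, and the use of a chordal ordering in this problem is due to Spaas. Correcting almost commuting projections one at a time is also a familiar device; see for instance \cite[Appendix A]{cvy}. Our contribution is the single reduction to finite dimensional algebras and the shorter argument it allows.

\section{Preliminaries}\label{pre}

\subsection{Tracial stability}\label{ts}
All $C^*$-algebras are unital, and \emph{homomorphism} means unital $*$-homomorphism. Fix a free ultrafilter $\mc{U}$ on $\mb{N}$; ``almost every $k$'' means every $k$ in some member of $\mc{U}$. Given $C^*$-algebras $M_k$ with tracial states $\tau_k$, put $\|x\|_2=\tau_k(x^*x)^{1/2}$ for $x\in M_k$. The \emph{tracial ultraproduct}
\[M=(M_k,\tau_k)^{\mc{U}}\]
is the algebra of bounded sequences $(x_k)$ modulo those with $\lim_{\mc{U}}\|x_k\|_2=0$. The class of $(x_k)$ is written $(x_k)_{\mc{U}}$, and its $2$-norm is $\lim_{\mc{U}}\|x_k\|_2$. We use two standard facts, as do the earlier proofs.
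\begin{itemize}
\item $M$ is a von Neumann algebra (\cite{hadli}; see also \cite[\S1]{hadshu}).
\item By the spectral theorem, if $X$ is a compact metric space, then any homomorphism $\pi:C(X)\to M$ extends to a homomorphism from the bounded Borel functions on $X$ into $W^*(\pi(C(X)))\subset M$.
\end{itemize}

\begin{dfn}[\cite{hadshu}]
A \emph{lifting} of a homomorphism $\pi:\mc{A}\to M$ is a family of homomorphisms $\pi_k:\mc{A}\to M_k$, defined for almost every $k$, with $\pi(a)=(\pi_k(a))_{\mc{U}}$ for all $a\in\mc{A}$. If one exists, we say that $\pi$ \emph{lifts} (is \emph{approximately liftable}). Let $\ms{C}$ be a class of $C^*$-algebras closed under isomorphism. Then $\mc{A}$ is \emph{$\ms{C}$-tracially stable} if every such $\pi$ lifts, for all choices of $M_k\in\ms{C}$ and $\tau_k$.
\end{dfn}

\noindent Since $a\mapsto(\pi_k(a))_{\mc{U}}$ is a homomorphism, a lifting need only be checked on generators. The next lemma is a form of \cite[Lemma 2.2]{hadshu}.

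\begin{lem}\label{closed}
Let $\mc{A}$ be separable, and let $\sigma_m,\pi:\mc{A}\to M$ be homomorphisms with $\|\sigma_m(a)-\pi(a)\|_2\to0$ for all $a\in\mc{A}$. If every $\sigma_m$ lifts, then so does $\pi$.
\end{lem}

\begin{proof}
Take a dense sequence $(a_j)$ in the unit ball of $\mc{A}$, and write $\pi(a_j)=(x_{j,k})_{\mc{U}}$ with $\|x_{j,k}\|\leq1$. For a homomorphism $\varphi:\mc{A}\to M_k$ put
\[d_k(\varphi)=\sum_j2^{-j}\|\varphi(a_j)-x_{j,k}\|_2.\]
Since $\sigma_1$ lifts, such homomorphisms exist for almost every $k$. Choose one, $\pi_k$, with $d_k(\pi_k)\leq\inf d_k+1/k$. Comparison with a lifting of $\sigma_m$ gives
\[\lim_{\mc{U}}d_k(\pi_k)\leq\sum_j2^{-j}\|\sigma_m(a_j)-\pi(a_j)\|_2\longrightarrow0\qquad(m\to\infty);\]
limits pass through the sums because the $j$th terms are at most $2^{1-j}$. Hence $(\pi_k(a_j))_{\mc{U}}=\pi(a_j)$ for all $j$.
\end{proof}

A $C^*$-algebra has \emph{real rank zero} if the self-adjoint elements of finite spectrum are norm dense in all self-adjoint elements. This hypothesis enters only through the following well-known lemma.

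\begin{lem}\label{round}
If every $M_k$ has real rank zero, then every homomorphism $\pi:\mb{C}^n\to M$ lifts.
\end{lem}

\begin{proof}
The algebra $\mb{C}^n=C(\{1,\dots,n\})$ is generated by the identity function $z$. Write $\pi(z)=(h_k)_{\mc{U}}$ with each $h_k$ self-adjoint of finite spectrum. Let $r:\mb{R}\to\{1,\dots,n\}$ send each number to a nearest point, and define homomorphisms $\pi_k(f)=(f\circ r)(h_k)$. The distance function $g(t)=|t-r(t)|$ is continuous and vanishes on the spectrum of $\pi(z)$, so
\[\lim_{\mc{U}}\|\pi_k(z)-h_k\|_2=\lim_{\mc{U}}\|g(h_k)\|_2=\|g(\pi(z))\|_2=0.\qedhere\]
\end{proof}

\subsection{Graph products}\label{gp}
Graphs are finite and undirected, without loops or multiple edges. Let a $C^*$-algebra $\mc{A}_v$ be given for each vertex $v$ of a graph $\Gamma$. Homomorphisms $\varphi^v:\mc{A}_v\to N$ into a common $C^*$-algebra \emph{commute according to $\Gamma$} if the ranges of $\varphi^v$ and $\varphi^w$ commute whenever $v$ and $w$ are adjacent.

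\begin{dfn}
The \emph{graph product} $\bigstar_\Gamma\mc{A}_v$ is the quotient of the full unital free product of the $\mc{A}_v$ by the relations $[\mc{A}_v,\mc{A}_w]=0$ for adjacent $v,w$.
\end{dfn}

\noindent Thus a homomorphism $\varphi$ on $\bigstar_\Gamma\mc{A}_v$ is the same thing as a family of homomorphisms $\varphi^v$ on the $\mc{A}_v$ commuting according to $\Gamma$. We write $\varphi=\bigstar_\Gamma\varphi^v$.

\section{Lifting one vertex at a time}\label{lift}

\subsection{The pincushion class}
To \emph{pin} a graph $\Gamma'$ to a graph $\Gamma$ at a vertex $v$ of $\Gamma$ is to form their disjoint union and join $v$ to every vertex of $\Gamma'$.

\begin{dfn}[\cite{atk}]
The \emph{pincushion graphs} are those obtained from single vertices by repeated disjoint unions and pinnings. A \emph{pin} is a vertex with exactly one neighbor.
\end{dfn}

\noindent This is the class $\ms{G}^{(\infty)}$ of \cite{atk}, where it is filtered by the depth of the construction. Call a vertex \emph{exceptional} if it is isolated, or is a pin whose neighbor is not a pin. Call a linear order on the vertices \emph{chordal} if the earlier neighbors of each vertex are pairwise adjacent. The graphs admitting such an order are exactly the chordal graphs (cf.\ \cite[Lemma 7]{spaas}).

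\begin{lem}\label{order}
A pincushion graph has a chordal order in which no exceptional vertex has a later neighbor.
\end{lem}

\begin{proof}
Given chordal orders on $\Gamma$ and $\Gamma'$, list $\Gamma$ before $\Gamma'$. This order is chordal for the disjoint union. It stays chordal after pinning at $v$, since a vertex of $\Gamma'$ gains only the earlier neighbor $v$, which is adjacent to all of $\Gamma'$. So every pincushion graph has a chordal order.

Now move the exceptional vertices to the end. Each has at most one neighbor, and the other vertices gain no earlier neighbors, so the order is still chordal. No two exceptional vertices are adjacent, so none has a later neighbor.
\end{proof}

\subsection{Main result}
Let $\ms{C}$ be a class of real rank zero $C^*$-algebras closed under isomorphisms, finite direct sums and unital corners. We first treat the case to which the theorem will be reduced.

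\begin{prop}\label{finite}
Let $\Gamma$ have a chordal order. Suppose that every $\mc{B}_v$ is $\ms{C}$-tracially stable, and that $\mc{B}_v$ is commutative and finite dimensional whenever $v$ has a later neighbor. Then $\bigstar_\Gamma\mc{B}_v$ is $\ms{C}$-tracially stable.
\end{prop}

\begin{proof}
Let $\rho:\bigstar_\Gamma\mc{B}_v\to M$ be a homomorphism, where $M_k\in\ms{C}$. Going through the vertices in order, we choose liftings $\rho^v_k$ of the $\rho^v$ that commute according to $\Gamma$. Then $\bigstar_\Gamma\rho^v_k$ is a lifting of $\rho$.

Suppose the vertices before $v$ have been treated, and let $W$ be the set of earlier neighbors of $v$. The algebra $D=\bigotimes_{w\in W}\mc{B}_w$ (which is $\mb{C}$ if $W$ is empty) is commutative and finite dimensional. The vertices of $W$ are pairwise adjacent, so for almost every $k$ the maps $\rho^w_k$, $w\in W$, combine to a homomorphism $D\to M_k$. Let $p_{1,k},\dots,p_{s,k}$ be the images of the minimal projections of $D$, and put
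\[N_k=\bigoplus_{i=1}^s p_{i,k}M_kp_{i,k}\subset M_k,\]
omitting zero summands. Then $N_k\in\ms{C}$, and $N_k$ commutes with $\rho^w_k(\mc{B}_w)$ for all $w\in W$. For the remaining $k$ put $N_k=M_k$.

The projections $p_i=(p_{i,k})_{\mc{U}}$ sum to $1$ and lie in the algebra generated by the $\rho^w(\mc{B}_w)$, $w\in W$. So every $x=(x_k)_{\mc{U}}$ in $\rho^v(\mc{B}_v)$ commutes with them, and
\[x=\sum_ip_ixp_i=\Big(\sum_ip_{i,k}x_kp_{i,k}\Big)_{\mc{U}}\in(N_k,\tau_k)^{\mc{U}}.\]
Since $\mc{B}_v$ is $\ms{C}$-tracially stable, $\rho^v$ has a lifting $\rho^v_k:\mc{B}_v\to N_k$, as required.
\end{proof}

Case (a) below is Atkinson's theorem, and case (b) is Spaas's.

\begin{thm}[\cite{atk,spaas}]\label{main}
Let $\mc{A}_v$ be a separable $C^*$-algebra for each vertex $v$ of a graph $\Gamma$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\Gamma$ is a pincushion graph, $\mc{A}_v$ is $\ms{C}$-tracially stable if $v$ is exceptional, and $\mc{A}_v$ is commutative otherwise.
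\item[(b)] $\Gamma$ has a chordal order, and whenever $\mc{A}_v$ is noncommutative, it is $\ms{C}$-tracially stable and $v$ has no later neighbor.
\end{enumerate}
Then $\bigstar_\Gamma\mc{A}_v$ is $\ms{C}$-tracially stable.
\end{thm}

\begin{proof}
By Lemma \ref{order}, (a) implies (b), so assume (b). Let $\pi:\bigstar_\Gamma\mc{A}_v\to M$ be a homomorphism, where $M_k\in\ms{C}$. Write each commutative $\mc{A}_v$ as $C(X_v)$ with $X_v$ a compact metric space, and extend $\pi^v$ to the bounded Borel functions on $X_v$.

Fix $m\in\mb{N}$. For commutative $\mc{A}_v$, choose a finite set $F_v\subset X_v$ and a Borel map $r_v:X_v\to F_v$ that moves no point by more than $1/m$. Put $\mc{B}_v=C(F_v)$, let $\theta^v:\mc{A}_v\to\mc{B}_v$ be restriction, and define $\rho^v:\mc{B}_v\to M$ by $\rho^v(f)=\pi^v(f\circ r_v)$. For noncommutative $\mc{A}_v$, put $\mc{B}_v=\mc{A}_v$, $\theta^v=\mathrm{id}$ and $\rho^v=\pi^v$.

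Since $\rho^v(\mc{B}_v)\subset W^*(\pi^v(\mc{A}_v))$, the $\rho^v$ commute according to $\Gamma$. So the $\theta^v$ and $\rho^v$ induce homomorphisms
\[\bigstar_\Gamma\mc{A}_v\xrightarrow{\ \theta\ }\bigstar_\Gamma\mc{B}_v\xrightarrow{\ \rho\ }M.\]
The middle algebra is $\ms{C}$-tracially stable by Lemma \ref{round} and Proposition \ref{finite}. Hence $\rho$ lifts, and so does $\sigma_m:=\rho\circ\theta$.

Now $\sigma_m$ agrees with $\pi$ on the noncommutative $\mc{A}_v$, while for $f\in C(X_v)$ uniform continuity gives
\[\|\sigma_m(f)-\pi(f)\|\leq\|f\circ r_v-f\|_\infty\longrightarrow0\qquad(m\to\infty).\]
The elements $a$ with $\|\sigma_m(a)-\pi(a)\|\to0$ form a $C^*$-subalgebra, which is therefore all of $\bigstar_\Gamma\mc{A}_v$. By Lemma \ref{closed}, $\pi$ lifts.
\end{proof}

The group versions in \cite{atk,spaas} follow in the same way. A countable group $G$ is \emph{HS-stable} when its full $C^*$-algebra is tracially stable for the class of matrix algebras. Graph products of groups are defined as in \S\ref{gp}, and $C^*(\bigstar_\Gamma G_v)\cong\bigstar_\Gamma C^*(G_v)$ by the universal properties.

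\begin{cor}
Let $\Gamma$ have a chordal order, and let the $G_v$ be countable groups. Suppose that whenever $G_v$ is nonabelian, it is HS-stable and $v$ has no later neighbor. Then $\bigstar_\Gamma G_v$ is HS-stable.
\end{cor}

\begin{proof}
Repeat the proof of Theorem \ref{main} with $\mc{A}_v=C^*(G_v)$ and matrix algebras $M_k$. Closure under direct sums was used only to lift $\rho^v$ into $N_k$ in Proposition \ref{finite}. Each $\mc{B}_v$ now has a character $\chi$, so this can be done one summand at a time. If $p_i\neq0$, then $p_iMp_i$ is the tracial ultraproduct of the matrix algebras $p_{i,k}M_kp_{i,k}$, so $b\mapsto p_i\rho^v(b)$ lifts to them. If $p_i=0$, use $b\mapsto\chi(b)p_{i,k}$. The sum over $i$ is the required lifting.
\end{proof}

The construction of the maps $\sigma_m$ uses no property of $\Gamma$. So over any finite graph, all graph products of separable commutative algebras are $\ms{C}$-tracially stable as soon as those of finite dimensional commutative algebras are. Spaas \cite{spaas} raises the question of stability over cycles of length at least five, and for general commutative vertex algebras it takes the following form.

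\begin{qn}
Let $\Gamma$ be a cycle of length at least five. Is $\bigstar_\Gamma\mb{C}^{n_v}$ $\ms{C}$-tracially stable for every choice of positive integers $n_v$?
\end{qn}

\end{document}
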